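# Elastic Decoupling of Magnetic Dipole Dark Matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Infrared freeze-in gives sub-GeV magnetic dipole dark matter a cosmology that is insensitive to reheating, but its predicted moments fall short of planned experiments. We present a reheating-insensitive cosmology with a much larger moment. The dark sector equilibrates with the Standard Model through the dipole and then depletes itself by number-changing reactions, while elastic scattering through the same dipole carries the released heat to electrons. The relic abundance is exponentially sensitive to the dipole and only weakly sensitive to the dark couplings. For masses of 20–40 MeV we find $\mu_\chi\simeq7\times10^{-6}\,\mathrm{GeV}^{-1}(30\,\mathrm{MeV}/m_\chi)^{0.4}$. This is more than a thousand times the largest infrared freeze-in value at the same masses. We give a perturbative example and examine cosmological and astrophysical limits. We estimate of order a hundred events per kg-yr in a single-magnon detector.

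## 1 Introduction

Electron-recoil experiments now test the simplest freeze-in model of sub-GeV dark matter (DM) [1]. Detectors based on magnons would extend such searches to interactions with the electron spin [2]. Their standard benchmark is a neutral fermion with a magnetic dipole moment (MDM), and it is natural to ask which moments the early universe can select.

Freeze-out by annihilation through the dipole is excluded for light DM [3]. Freeze-in through the dipole depends on the reheat temperature [4]. Berlin, Chang and Trickle removed this dependence by making the particles that generate the moment light and millicharged, so that the dark sector (DS) is populated by infrared freeze-in [5]. Their targets form a broad region that remains below the projected magnon sensitivity. As we show in Sec. 5, their constraints imply $\mu_\chi\lesssim3\times10^{-8}\,\mathrm{GeV}^{-1}$ at every mass they consider. More recent work has treated completions of the anapole moment [6] and dipoles under a dark photon [7].

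In this work, we remove the dependence on reheating by letting the DS reach equilibrium with the Standard Model (SM). Number-changing reactions then convert DM mass into heat [8], and the abundance keeps falling for as long as this heat can escape. If the dipole is the only link between the sectors, it therefore determines both the abundance and the direct detection rate.

The general mechanism is the elastically decoupling relic of Kuflik, Perelstein, Lorier and Tsai [9]. Kinetic decoupling of ordinary dipole DM was studied in Ref. [10]. To our knowledge, the dipole has not been used to set an abundance in this way. We derive the heat transfer rate including DM recoil, which changes it by a factor of two, and obtain the resulting target. We also show that the Yukawa sector of Ref. [5], with one extra scalar coupling, supplies the number-changing reactions.

Sec. 2 defines the model and Sec. 3 follows its thermal history. Limits are discussed in Sec. 4. In Sec. 5 we compare with infrared freeze-in and with experiment, and we conclude in Sec. 6.

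## 2 An Example Model

The DM is a neutral Dirac fermion $\chi$ of mass $m_\chi$. At low energies its only coupling to the SM is

$$
\mathcal L_{\rm DS\text{-}SM}=-\frac{\mu_\chi}{2}\,\bar\chi\sigma^{\mu\nu}\chi\,F_{\mu\nu}\,. \tag{2.1}
$$

Our $\mu_\chi$ corresponds to $\varepsilon\mu'_\chi$ in Ref. [5]. The main result requires only that $\chi$ is the lightest DS state, and that the DS stays in internal kinetic and chemical equilibrium until sufficiently late times.

For a concrete example, we add a complex scalar $\phi$ and a Dirac fermion $\psi$,

$$
\mathcal L_{\rm DS}\supset y\left(\phi\bar\psi\chi+\text{h.c.}\right)-\frac{A}{3!}\left(\phi^3+\text{h.c.}\right)-\lambda|\phi|^4\,, \tag{2.2}
$$

with canonical kinetic and mass terms. These are the matter fields of Ref. [5]. Here they are neutral, there is no dark photon, and the cubic term leaves a $\mathbb Z_3$ symmetry acting on $\phi$ and $\psi$. Cubic $\mathbb Z_3$ couplings were used for number-changing scalar DM in Ref. [11]. We take $m_\phi>m_\chi$ and $m_\psi>m_\phi+m_\chi$, with the benchmark

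$$
m_\phi=1.03\,m_\chi\,,\qquad m_\psi=2.06\,m_\chi\,,\qquad y=1.5\,,\qquad A=5\,m_\chi\,. \tag{2.3}
$$

The origin is the global minimum of the potential for $\lambda>A^2/36m_\phi^2\simeq0.7$.

The moment can come from heavy charged particles, which play no other role in the cosmology. For instance, take a scalar $\Phi$ of unit hypercharge and mass $M_H$, and two fermions $\Psi_\pm$ with hypercharges $\pm1$ and mass terms $\pm M_H$, coupled by $y_H(\Phi\bar\Psi_+\chi+\Phi^*\bar\Psi_-\chi)+\text{h.c.}$ Each loop contributes to $\mu_\chi$ in proportion to its charge times its signed mass, and to $m_\chi$ in proportion to its signed mass alone. The moments add and the large mass shifts cancel, as in Voloshin's mechanism [12]. The result is $\mu_\chi=ey_H^2/16\pi^2M_H$, so that $\mu_\chi=7\times10^{-6}\,\mathrm{GeV}^{-1}$ corresponds to $M_H\simeq600$ GeV for $y_H=1.5$. With $\Phi$ somewhat lighter than $\Psi_\pm$ and coupled to leptons, the heavy states all decay.

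## 3 Cosmological History

The history has three stages. At first the two sectors are in equilibrium. Once $\chi$ is non-relativistic, the DS temperature $T'$ falls more slowly than the SM temperature $T$, and entropy flows from the DS to the electrons. Finally, number-changing reactions freeze out and fix the yield. We define

$$
x=m_\chi/T\,,\qquad x'=m_\chi/T'\,,
$$

and use $H=1.66\sqrt{g_*}\,T^2/M_{\rm Pl}$ and $s=2\pi^2g_*T^3/45$, with $g_*=10.7$. We first assume that $\chi$ dominates the DS entropy, and include $\phi$ in Sec. 3.4.

### 3.1 Equilibration with the Standard Model

The dipole mediates $\chi\bar\chi\leftrightarrow e^+e^-$, with $\sigma v=\alpha\mu_\chi^2$ at threshold. At $T\sim m_\chi$, the rate relative to Hubble is

$$
\frac{\Gamma}{H}\sim10^{-2}\,\alpha\mu_\chi^2\,m_\chi M_{\rm Pl}\sim10^3 \tag{3.1}
$$

for the parameters found below. The two sectors therefore equilibrate for any reheat temperature above $m_\chi$, and all earlier history is erased. Annihilation soon becomes Boltzmann suppressed. It accounts for a few percent of the energy transfer at $x\simeq12$ and less afterwards, so we neglect it from here on.

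### 3.2 Heat Transfer Through the Dipole

Elastic scattering, $\chi e^\pm\to\chi e^\pm$, remains active much longer. In App. A we show that the energy transferred to the SM per unit time and volume is

$$
\mathcal Q=\frac32\,\gamma\,n_\chi\,(T'-T)\,,\qquad
\gamma=\frac{14\pi^2}{15}\,\frac{\alpha\mu_\chi^2T^4}{m_\chi}\,\mathcal R(x,x')\,, \tag{3.2}
$$

where $n_\chi$ counts particles and antiparticles. The factor $\mathcal R$, given in Eq. (A.4), accounts for DM recoil and tends to one when $x$ and $x'$ are large. It cannot be dropped here. The electrons that dominate the transfer have energy near $5T\simeq0.3\,m_\chi$, and $\mathcal R(17,17)\simeq0.53$.

### 3.3 Dark Sector Entropy Evolution

With zero chemical potential, the DS number and entropy densities are

$$
n_\chi=\frac{2m_\chi^3}{\pi^2}\frac{K_2(x')}{x'}\,,\qquad s'=\frac{2m_\chi^3}{\pi^2}K_3(x')\,. \tag{3.3}
$$

The first law gives $d(s'a^3)/dt=-\mathcal Q\,a^3/T'$. Using $a\propto x$ and Eq. (3.2), this becomes

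$$
-\frac{d\ln\left[x^3K_3(x')\right]}{d\ln x}=J\equiv\frac{x_d^4}{x^2}\left(1-\frac{x'}{x}\right)\frac{K_2(x')}{x'K_3(x')}\,\mathcal R(x,x')\,. \tag{3.4}
$$

The dipole and the mass enter only through

$$
x_d^4\equiv\frac{7\pi^2}{5}\,\frac{\alpha\mu_\chi^2\,m_\chi M_{\rm Pl}}{1.66\sqrt{g_*}}\simeq2.54\,\alpha\mu_\chi^2\,m_\chi M_{\rm Pl}\,. \tag{3.5}
$$

For $x\ll x_d$, Eq. (3.4) forces $x'\simeq x$. For $x\gg x_d$, the loss rate $J$ falls roughly as $x^{-2}$ and the comoving entropy approaches a constant. In that regime $x'$ grows only logarithmically and stays close to $x_d$.

If number-changing reactions stop at $x=x_f$, the final yield is

$$
Y_\chi=\frac{45}{\pi^4g_*}\,\frac{x_f^3\,K_2(x'_f)}{x'_f}\,. \tag{3.6}
$$

Since $Y_\chi\propto e^{-x'_f}$, the observed abundance fixes $x_d$, and hence $\mu_\chi$, up to a weak dependence on $x_f$.

We solve Eq. (3.4) in App. B for two values of $x_d$. The resulting yields are:

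| | $x_f=40$ | $x_f=50$ | $x_f=100$ |
|---|---|---|---|
| $x_d=22$ | $1.8\times10^{-7}$ | $1.0\times10^{-7}$ | $3.9\times10^{-8}$ |
| $x_d=26$ | $1.3\times10^{-8}$ | $5.5\times10^{-9}$ | $1.3\times10^{-9}$ |

We interpolate $\ln Y_\chi$ linearly in $x_d$ and impose the observed density, $m_\chi Y_\chi=0.436$ eV [13]. For $m_\chi=20$–$40$ MeV this gives $x_d$ between 22.7 and 26.3. Eq. (3.5) then yields the moments in Table 1, which are summarized by

$$
\boxed{\;\mu_\chi\simeq(7.3\pm0.8)\times10^{-6}\ \mathrm{GeV}^{-1}\left(\frac{30\ \mathrm{MeV}}{m_\chi}\right)^{0.4}\;} \tag{3.7}
$$

The quoted range corresponds to $40\le x_f\le100$, which spans a factor of 40 in the number-changing rate. Slower rates require a larger moment.

We estimate a further uncertainty of about 10% from neglecting the electron mass, holding $g_*$ fixed, and treating freeze-out as sudden. The result is stable against such errors because a factor of two in $Y_\chi$ shifts $\mu_\chi$ by only 8%.

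### 3.4 Freeze-Out of Number-Changing Reactions

We define $x_f$ by $\langle\sigma v^2\rangle n^2=H$, where $\langle\sigma v^2\rangle$ is the effective $3\to2$ rate coefficient and $n$ is the total DS number density. Inserting the observed yield gives

$$
x_f\simeq43\left(\frac{m_\chi^5\langle\sigma v^2\rangle}{10}\right)^{1/4}\left(\frac{30\ \mathrm{MeV}}{m_\chi}\right)^{3/4}. \tag{3.8}
$$

In the example model, the relevant reactions are

$$
\phi\phi^*\leftrightarrow\chi\bar\chi\,,\qquad\psi\leftrightarrow\chi\phi\,,\qquad\psi\phi\leftrightarrow\chi\phi^*\,. \tag{3.9}
$$

The first gives $\phi$ the same chemical potential as $\chi$, the second gives $\psi$ twice that value, and the third then sets all three to zero. The first two are many orders of magnitude faster than Hubble at $x_f$, so the third controls freeze-out. A related use of an on-shell intermediate state appears in Ref. [14].

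The third reaction proceeds by $t$-channel $\phi$ exchange, with $\mathcal M=yA\,\bar u_\chi u_\psi/(t-m_\phi^2)$. At threshold,

$$
\sigma v=\frac{y^2A^2\,(E_\chi+m_\chi)\,p}{8\pi\,m_\phi\,(m_\psi+m_\phi)\,(t-m_\phi^2)^2}\,,\qquad t=m_\psi^2+m_\chi^2-2m_\psi E_\chi\,, \tag{3.10}
$$

where $E_\chi$ and $p$ are the energy and momentum of the outgoing $\chi$. For the masses in Eq. (2.3), $E_\chi=1.535\,m_\chi$ and $\sigma v=8.0\times10^{-3}\,y^2A^2/m_\chi^4$.

Each such event turns three light particles into two. Including the conjugate process, $\langle\sigma v^2\rangle=2n_\psi n_\phi\,\sigma v/n^3$, where $n_\psi$ and $n_\phi$ exclude antiparticles. Thus

$$
\langle\sigma v^2\rangle=\frac{4\,\sigma v}{(4+2w)^3}\left(\frac{2\pi m_\psi m_\phi}{m_\chi^3T'}\right)^{3/2}e^{-(m_\psi+m_\phi-3m_\chi)/T'}\,, \tag{3.11}
$$

with $w=(m_\phi/m_\chi)^{3/2}e^{-(m_\phi-m_\chi)/T'}$. At $x'\simeq22$, the benchmark gives $m_\chi^5\langle\sigma v^2\rangle\simeq10$. Eq. (3.8) then gives $x_f\simeq58$, 43 and 35 for $m_\chi=20$, 30 and 40 MeV.

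Eq. (3.11) treats $\psi$ as narrow, although its width of $0.03\,m_\chi$ is only somewhat below $T'$. A factor-of-two error in the rate would change $\mu_\chi$ by about 10%.

The scalar carries roughly a quarter of the DS entropy but does not conduct heat. This multiplies $x_d^4$ by $4/(4+2w)\simeq0.76$ and slightly raises the yield at fixed $x'$, which increases $\mu_\chi$ by about 20%. The benchmark therefore requires $\mu_\chi\simeq(9$–$10)\times10^{-6}\,\mathrm{GeV}^{-1}$ throughout this mass range. After freeze-out, $\phi\phi^*\to\chi\bar\chi$ and $\psi$ decays transfer essentially all of the abundance to $\chi$.

## 4 Cosmological and Astrophysical Limits

### 4.1 $\Delta N_{\rm eff}$ Bound

The model has no dark radiation. Entropy still held by the DS at neutrino decoupling, $T\simeq2$ MeV, later heats the photons, so

$$
\Delta N_{\rm eff}\simeq-\frac43\,N_{\rm eff}\,\frac{s'}{s_{\gamma e}}\bigg|_{T\simeq2\,\mathrm{MeV}}\,, \tag{4.1}
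$$

where $s_{\gamma e}$ is the entropy density of photons and electrons. Eq. (3.3), with $\phi$ included, gives $\Delta N_{\rm eff}\simeq-0.03$ at $m_\chi=20$ MeV and a smaller shift at larger masses. This is well within current limits [13, 15].

### 4.2 Late-Time Annihilation

The Planck bound on energy injection is $f_{\rm eff}\,\sigma v/2m_\chi<3.2\times10^{-28}\,\mathrm{cm^3\,s^{-1}\,GeV^{-1}}$ for Dirac DM [13]. Taking $\sigma v=\alpha\mu_\chi^2$ and the conservative value $f_{\rm eff}=1$, we obtain

$$
\mu_\chi<1.2\times10^{-5}\ \mathrm{GeV}^{-1}\left(\frac{m_\chi}{20\ \mathrm{MeV}}\right)^{1/2}. \tag{4.2}
$$

This excludes Eq. (3.7) below $m_\chi\simeq12$–$15$ MeV. Both Eq. (3.7) and the benchmark model satisfy it for $m_\chi\ge20$ MeV.

### 4.3 Self-Interactions and Structure Formation

In the example model, $\chi$ scatters on itself only through a box diagram. For heavy partners of common mass $M$, Ref. [5] finds

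$$
\sigma_T=\frac{y^8}{18\,(4\pi)^5}\,\frac{m_\chi^2}{M^4}\,. \tag{4.3}
$$

Setting $M\sim m_\chi$ gives $\sigma_T/m_\chi\sim10^{-4}\,\mathrm{cm^2/g}$ for our benchmark, far below the limit of $1\,\mathrm{cm^2/g}$.

Kinetic decoupling from the SM occurs near $T\sim0.1$ MeV, as the positrons disappear. Structure formation requires only that it occur above about a keV [5].

### 4.4 Stellar Energy Loss

The DM is too heavy to be produced in ordinary stars. The SN 1987A analysis of Ref. [3] excludes roughly $10^{-8}\lesssim\mu_\chi/\mathrm{GeV}^{-1}\lesssim10^{-6}$, and larger moments trap $\chi$ inside the star. Our target lies above this band. A self-interacting DS escapes as a fluid, however [16], so we also estimate its luminosity directly.

Near the neutrinosphere, we take $r\simeq40$ km, $T\simeq3$ MeV and $\rho\simeq3\times10^{11}\,\mathrm{g/cm^3}$ [17]. An electron fraction of 0.1 then gives an electron chemical potential $E_F\simeq14$ MeV. For degenerate electrons, Eq. (3.2) becomes

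$$
\gamma\simeq\frac{2\alpha\mu_\chi^2}{m_\chi}\left(\frac{E_F^4}{\pi^2}+2E_F^2T^2\right)\mathcal R\,,
$$

with $\mathcal R\sim0.2$–$0.3$. This gives $\gamma r\sim10$–$20$, so the fluid is still thermally coupled at that radius.

Even a flow at speed $v=1/2$ would then carry only $4\pi r^2vTs'\lesssim5\times10^{51}$ erg/s for $m_\chi\ge20$ MeV. This is below the usual limit of $3\times10^{52}$ erg/s. The estimate tests only the standard cooling criterion. Heat conduction inside the core would require a simulation.

## 5 Target Parameter Space For Direct Detection

We first bound the infrared freeze-in targets, using the results of Ref. [5]. In that model,

$$
\mu_\chi=\frac{\kappa e\,y^2}{32\pi^2M}\,,\qquad M\ge3m_\chi\,,
$$

where $\kappa$ and $M$ are the millicharge and mass of the charged particles. The injected energy is

$$
\frac{\rho_{\rm DS}}{s^{4/3}}=10^{-4}c_\rho\,e^4\kappa^2\,\frac{M_{\rm Pl}}{\max\{M,m_e\}}\,,
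$$

with $c_\rho$ within an order of magnitude of one. The limit $\Delta N_{\rm eff}\lesssim0.17$ requires $\rho_{\rm DS}/s^{4/3}\lesssim0.012$. Choosing $c_\rho=0.1$, the value most favorable to a large moment, gives $\kappa\lesssim3.5\times10^{-9}(M/\mathrm{MeV})^{1/2}$ for $M>m_e$.

Perturbativity, $y^2\le4\pi$, then implies

$$
\mu_\chi^{\rm FI}\lesssim4.2\times10^{-8}\ \mathrm{GeV}^{-1}\left(\frac{\mathrm{MeV}}{M}\right)^{1/2}. \tag{5.1}
$$

Separately, Eq. (4.3) with $\sigma_T/m_\chi<1\,\mathrm{cm^2/g}$ bounds $y^2/M$, so that

$$
\mu_\chi^{\rm FI}\lesssim2.2\,\kappa\ \mathrm{GeV}^{-1}\left(\frac{\mathrm{MeV}}{m_\chi}\right)^{1/4}. \tag{5.2}
$$

Inserting the limit on $\kappa$ and taking the geometric mean of these two bounds eliminates $M$:

$$
\mu_\chi^{\rm FI}\lesssim1.8\times10^{-8}\ \mathrm{GeV}^{-1}\left(\frac{\mathrm{MeV}}{m_\chi}\right)^{1/8}. \tag{5.3}
$$

For $M<m_e$, Eq. (5.2) alone is stronger than this for all $m_\chi\ge10$ keV. Hence $\mu_\chi^{\rm FI}\lesssim3\times10^{-8}\,\mathrm{GeV}^{-1}$ over the full mass range of Ref. [5]. Stellar limits, which we have not used, can only lower this value.

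**Table 1.** Dipole moments in units of $10^{-6}\,\mathrm{GeV}^{-1}$. The middle three columns give the observed abundance through elastic decoupling. The freeze-in bound is Eq. (5.1) with $M=3m_\chi$.

| $m_\chi$ | Infrared freeze-in | $x_f=100$ | $x_f=50$ | $x_f=40$ | Planck limit |
|---|---|---|---|---|---|
| 20 MeV | $\lesssim0.005$ | 7.6 | 8.6 | 9.4 | $<12$ |
| 30 MeV | $\lesssim0.004$ | 6.5 | 7.4 | 8.1 | $<15$ |
| 40 MeV | $\lesssim0.004$ | 5.8 | 6.6 | 7.2 | $<17$ |

The new target exceeds the freeze-in bound by more than $10^3$ at the same mass, which is more than $10^6$ in scattering rate. It exceeds the largest freeze-in moment at any mass by more than $10^2$.

**Electron recoils.** The coupling to the electron spin is

$$
V=\frac{2e\mu_\chi}{m_e}\,\mathbf S_\chi^\perp\cdot\mathbf S_e\,,
$$

where $\perp$ denotes the part transverse to the momentum transfer. In an unpolarized target with negligible spin-orbit coupling, this term does not interfere with the rest of the amplitude. It gives the same rate as an unscreened contact interaction with

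$$
\bar\sigma_e=2\alpha\mu_\chi^2\simeq(2\text{–}5)\times10^{-40}\ \mathrm{cm}^2\,. \tag{5.4}
$$

This is below the published contact-interaction limits at 20–40 MeV [1, 18], and above the projected sensitivity of Oscura [19]. Xenon limits strengthen rapidly at higher masses, which is why we stop at 40 MeV. We have not recast those data for the full dipole interaction, so this upper edge is approximate. Accelerator limits on $\mu_\chi$ are much weaker than our target [3].

**Magnons.** The single-magnon rate per unit target mass from Ref. [2], averaged over orientations, is

$$
R\simeq\frac{n_S}{\rho_T}\,\frac{\rho_\chi}{m_\chi}\,\frac{e^2\mu_\chi^2\,q_{\max}^2}{6\pi\,v\,m_e^2}\,. \tag{5.5}
$$

When the momentum transfer spans many Brillouin zones, interference between ions averages out in the sum over magnon branches. The density $n_S$ is then the sum of the spin magnitudes per unit volume. For yttrium iron garnet, $n_S\simeq5\times10^{22}\,\mathrm{cm}^{-3}$ and $\rho_T=4.95\,\mathrm{g/cm^3}$.

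We keep only $q<q_{\max}=2$ keV, where the ionic form factor is close to one. With $\rho_\chi=0.3\,\mathrm{GeV/cm^3}$ and $v=10^{-3}$, we estimate

$$
R\sim\frac{150}{\text{kg-yr}}\left(\frac{\mu_\chi}{7.4\times10^{-6}\,\mathrm{GeV}^{-1}}\right)^2\left(\frac{30\ \mathrm{MeV}}{m_\chi}\right), \tag{5.6}
$$

for a threshold near 10 meV. The target thus gives roughly 100–300 events per kg-yr. The same estimate gives about $10^{-4}$ events for infrared freeze-in at these masses.

## 6 Conclusions

Magnetic dipole DM can have a reheating-insensitive cosmology with a moment three orders of magnitude above the infrared freeze-in targets. When number-changing reactions are fast, the dipole alone regulates the entropy left in the DS, and the observed abundance fixes the moment to a few tens of percent. The resulting target, Eq. (3.7), lies within the reach of proposed electron-recoil and magnon detectors. It also predicts an annihilation cross section within an order of magnitude of the Planck limit.

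The improvement covers a narrower mass range than infrared freeze-in, about 20–40 MeV, and it does not extend to the sub-MeV region. Our example also needs mass coincidences at the level of a few percent to make the number-changing reactions fast enough, although Eq. (3.7) does not depend on how this is arranged. The supernova luminosity and the magnon rate are estimates. A hydrodynamic treatment of the supernova and a recast of current electron-recoil data would be the most useful next steps.

## A Heat Transfer Details

In this appendix $m=m_\chi$, $s$ is the Mandelstam variable, and electrons are massless. The Rosenbluth formula with $F_1=0$ and $eF_2=2m\mu_\chi$ gives

$$
\frac{d\sigma}{d|t|}=\alpha\mu_\chi^2\left[\frac1{|t|}-\frac{s-2m^2}{(s-m^2)^2}\right],\qquad|t|\le t_{\max}=\frac{(s-m^2)^2}{s}\,.
$$

The center-of-mass transfer cross section is finite without screening:

$$
\sigma_{\rm tr}=\int\frac{2|t|}{t_{\max}}\,d\sigma=\alpha\mu_\chi^2\left(1+\frac{2m^2}{s}\right). \tag{A.1}
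$$

Let $p$ and $k$ be the incoming DM and electron momenta, and let $u$ be the four-velocity of the plasma. Define $\omega=p\cdot k/m$, so that $s=m^2+2m\omega$. In the center-of-mass frame, the change in the electron three-momentum, integrated over the cross section, is $-\sigma_{\rm tr}\mathbf k$. The corresponding electron energy gain in the plasma frame is

$$
\int\Delta E\,d\sigma=\frac{\sigma_{\rm tr}}{s}\left[m\omega\,(p\cdot u)-(m^2+m\omega)\,(k\cdot u)\right]. \tag{A.2}
$$

For Maxwell-Boltzmann distributions, the thermal weight is $e^{-Z\cdot u}$, where $Z=p/T'+k/T$ and $z^2\equiv Z^2=x'^2+2xx'\omega/m$. By Lorentz invariance, we may hold $p$ and $k$ fixed and integrate over $u$, using

$$
\int\frac{d^3u}{u^0}\,u^\mu e^{-Z\cdot u}=4\pi Z^\mu\,\frac{K_2(z)}{z^2}\,.
$$

Replacing $u$ by $Z$ turns the bracket in Eq. (A.2) into $m^2\omega^2(1/T-1/T')$. With four states each for the DM and for the electrons and positrons,

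$$
\mathcal Q=\frac{4m^5}{\pi^4}\left(\frac1T-\frac1{T'}\right)\int_0^\infty d\omega\,\omega^4\,\frac{\sigma_{\rm tr}}{s}\,\frac{K_2(z)}{z^2}\,. \tag{A.3}
$$

Changing variables to $\tau=z-x'$ gives Eq. (3.2), with prefactor $96/\pi^2$ and

$$
\mathcal R=\frac1{24}\int_0^\infty d\tau\,\tau^4\left(1+\frac{\tau}{2x'}\right)^4\frac{x'}{z}\,\frac{K_2(z)}{K_2(x')}\,\frac{S+2}{3S^2}\,,\qquad S=1+\frac{2\tau}{x}\left(1+\frac{\tau}{2x'}\right). \tag{A.4}
$$

For a heavy scatterer, Fermi statistics multiplies the rate by $7\pi^4/720\simeq0.95$. We apply this factor throughout, which converts the prefactor to $14\pi^2/15$.

The integrand of Eq. (A.4) is $\tau^4e^{-\tau}/24$ times a slowly varying function. We evaluate it by two-point Gauss-Laguerre quadrature, with nodes $\tau=6\mp\sqrt6$ and weights $0.704$ and $0.296$.

## B Solution of the Entropy Equation

We step Eq. (3.4) with the trapezoidal rule. Between consecutive rows of the table below,

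$$
-\Delta\ln\left[x^3K_3(x')\right]=\tfrac12\,(J_i+J_{i+1})\,\Delta\ln x\,,
$$

so each row can be checked directly. The listed $\mathcal R$ applies to both solutions to within 0.01.

| $x$ | $\mathcal R$ | $x'$ ($x_d=22$) | $J$ ($x_d=22$) | $x'$ ($x_d=26$) | $J$ ($x_d=26$) |
|---|---|---|---|---|---|
| 10 | 0.38 | 9.28 | 5.37 | 9.56 | 6.25 |
| 12.5 | 0.44 | 11.03 | 5.71 | 11.54 | 7.00 |
| 16 | 0.51 | 13.03 | 5.57 | 13.90 | 7.28 |
| 20 | 0.58 | 14.78 | 5.07 | 16.04 | 6.97 |
| 25 | 0.64 | 16.42 | 4.33 | 18.09 | 6.21 |
| 32 | 0.70 | 18.05 | 3.40 | 20.15 | 5.09 |
| 40 | 0.76 | 19.34 | 2.62 | 21.78 | 4.03 |
| 50 | 0.81 | 20.48 | 1.94 | 23.20 | 3.05 |
| 64 | 0.86 | 21.59 | 1.35 | 24.55 | 2.16 |
| 80 | 0.90 | 22.48 | 0.94 | 25.60 | 1.53 |
| 100 | 0.93 | 23.31 | 0.65 | 26.53 | 1.07 |

The first row lies on the early-time solution, for which $1-x'/x$ is small. That solution is an attractor, and starting instead from $x'=x=10$ changes the final yield by less than 10%. Inserting the rows $x=40$, 50 and 100 into Eq. (3.6) gives the yields of Sec. 3.3.

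## References

1. DAMIC-M Collaboration, arXiv:2503.14617.
2. T. Trickle, Z. Zhang and K. M. Zurek, *Detecting Light Dark Matter with Magnons*, arXiv:1905.13744.
3. X. Chu, J. Pradler and L. Semmelrock, *Light dark states with electromagnetic form factors*, arXiv:1811.04095.
4. J. H. Chang, R. Essig and A. Reinert, arXiv:1911.03389.
5. A. Berlin, J. H. Chang and T. Trickle, *Infrared Freeze-In of Magnetic Dipole Dark Matter*, arXiv:2512.07927.
6. D. K. Adams, J. Barron and M. H. McDuffie, *Auditing anapole dark matter*, arXiv:2610.20751.
7. T. Kuwahara, J.-C. Wang and S.-R. Yuan, *Direct Detection and Cosmological Constraints of Dark Matter with Dark Dipoles*, arXiv:2602.06861.
8. E. D. Carlson, M. E. Machacek and L. J. Hall, Astrophys. J. **398** (1992) 43; Y. Hochberg, E. Kuflik, T. Volansky and J. G. Wacker, arXiv:1402.5143.
9. E. Kuflik, M. Perelstein, N. Rey-Le Lorier and Y.-D. Tsai, *Elastically Decoupling Dark Matter*, arXiv:1512.04545; *Phenomenology of ELDER Dark Matter*, arXiv:1706.05381.
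10. P. Gondolo and K. Kadota, *Late Kinetic Decoupling of Light Magnetic Dipole Dark Matter*, arXiv:1603.05783.
11. S.-M. Choi and H. M. Lee, arXiv:1505.00960.
12. M. B. Voloshin, Sov. J. Nucl. Phys. **48** (1988) 512.
13. Planck Collaboration, arXiv:1807.06209.
14. X. Chu, M. Nikolic and J. Pradler, *Even SIMP miracles are possible*, arXiv:2401.12283.
15. ACT Collaboration, arXiv:2503.14454.
16. D. F. G. Fiorillo and E. Vitagliano, *Self-Interacting Dark Sectors in Supernovae Can Behave as a Relativistic Fluid*, arXiv:2404.07714.
17. J. H. Chang, R. Essig and S. D. McDermott, arXiv:1611.03864.
18. PandaX Collaboration, arXiv:2212.10067.
19. Oscura Collaboration, arXiv:2202.10518.
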